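\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Counterexamples to Obata's theorem for $Q$-curvatures]{GJMS operators on
Einstein manifolds and counterexamples to Obata's theorem for $Q$-curvatures
of order above the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In odd dimension $n$, the $Q$-curvature $Q_{2k}$ is defined for every $k$, and
on the round sphere every conformal metric with constant $Q_{2k}$ is Einstein.
The same conclusion is known on all closed Einstein manifolds of positive
scalar curvature for $k=1$, for $k=2$, and for $k=3$ when $n\geq6$. We prove
that it does not extend to all orders in any odd dimension $n\geq5$. For
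$2k\geq n+5$ and $(n,k)\neq(5,5)$, we construct infinitely many homogeneous
Einstein metrics which are conformal to non-Einstein metrics of constant
$Q_{2k}$ and positive Ricci curvature (see Theorem \ref{thA}). For $2k=n+3$ we
give counterexamples when $n\geq65$ (see Theorem \ref{thB}). Thus Obata's
theorem fails for all but finitely many pairs $(n,k)$ with $n\geq5$ odd and
$2k>n+1$. The proofs use the product formula for the GJMS operators,
bifurcation along the Wang-Ziller metrics on $S^{2}\times S^{3}$, and a
$2$-adic argument which excludes resonances.
\end{abstract}

\maketitle

\section{Introduction}

The uniqueness of metrics of constant curvature in a conformal class is a
basic question in conformal geometry, closely tied to sharp Sobolev
inequalities. Its model is the following theorem of Obata \cite{ob}. All
manifolds in this paper are smooth and connected.

\begin{theorem}\label{thObata}
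Let $(M^{n},g)$, $n\geq3$, be a closed Einstein manifold, and let $\hat g$ be a
conformal metric of constant scalar curvature. Then $\hat g$ is Einstein. If
$(M,g)$ is not a round sphere, then $\hat g$ is a constant multiple of $g$.
\end{theorem}

The scalar curvature is the first term of a sequence of curvatures. Graham,
Jenne, Mason and Sparling \cite{gjms} constructed conformally covariant
operators $P_{2k}$ with leading part $(-\Delta)^{k}$. They exist for all
$k\geq1$ if $n$ is odd, and in general only for $2k\leq n$ if $n$ is even (see
\cite{gh}). For $2k\neq n$, the $Q$-curvature of order $2k$ is
$Q_{2k}=\frac{2}{n-2k}P_{2k}(1)$, and it transforms by
\begin{equation}\label{1.1}
P^{g}_{2k}u=\frac{n-2k}{2}\,Q^{\hat g}_{2k}\,u^{\frac{n+2k}{n-2k}},\qquad
\hat g=u^{\frac{4}{n-2k}}g.
\end{equation}
We refer to Branson \cite{br} for the case $2k=n$. If $\Ric_{g}=(n-1)g$, then
$P_{2k}$ is a product of shifted Laplacians (see \cite{go}, \cite{fg}):
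\begin{equation}\label{1.2}
P_{2k}=\prod_{j=1}^{k}\left(-\Delta_{g}+\frac{(n-1)^{2}-(2j-1)^{2}}{4}\right).
\end{equation}
In particular, every $Q_{2k}$ is constant for such a metric. The Obata problem
for $Q_{2k}$ asks for the converse:

\medskip

\emph{If $(M^{n},g)$ is a closed Einstein manifold of positive scalar
curvature, is every conformal metric with constant $Q_{2k}$ an Einstein
metric?}

\medskip

V\'etois \cite{ve} gave an affirmative answer for $k=2$, and his proof was
simplified and extended by Case \cite{ca}. The case $k\geq3$ is recorded as
open by Case and Gover \cite[Section 4.2]{cg} in their discussion of the
$Q_{2k}$-Yamabe problem, where $2k<n$. Very recently, Lin and Wu \cite{lw}
treated $k=3$. These results read as follows.

\begin{theorem}\label{thV}
Let $(M^{n},g)$ be a closed Einstein manifold of positive scalar curvature.
Assume that $k=2$ and $n\geq3$, or that $k=3$ and $n\geq6$. Then every
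conformal metric with constant $Q_{2k}$ is Einstein.
\end{theorem}

On the sphere there is no restriction on the order. The classification is due
to Lin \cite{lin} and Wei and Xu \cite{wx} for $4\leq 2k\leq n$. If $n$ is odd
and $2k>n$, the exponent in \eqref{1.1} is negative and the Green's function of
$P_{2k}$ is a multiple of $|\xi-\eta|^{2k-n}$. The corresponding integral
equation was solved by Li \cite{li}. Together these works give

\begin{theorem}\label{thS}
Let $n\geq3$ be odd and $k\geq1$. Every metric on $S^{n}$ which is conformal to
the round metric and has constant $Q_{2k}$ is Einstein.
\end{theorem}

Since three-dimensional Einstein manifolds have constant curvature, Theorem
\ref{thS} answers the Obata problem affirmatively for $n=3$ and all $k$. For
Sobolev inequalities and further Liouville theorems on $S^{n}$ with $2k>n$, see
\cite{ha,fkt,hn}. Rigidity is known to fail for certain linear combinations of
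$Q_{4}$ and the $\sigma_{2}$-curvature (see Gursky and Malchiodi \cite{gm}, and
also \cite{ca,wu}). To our knowledge, no counterexample was known for any
$Q_{2k}$ itself.

\medskip

We show that three is the only odd dimension $n\geq3$ in which the answer is
affirmative for all orders. Our first main result is the following.

\begin{theorem}\label{thA}
Let $n\geq5$ be odd, $2k\geq n+5$ and $(n,k)\neq(5,5)$. Let $(N,g_{N})$ be a
closed manifold of dimension $n-5$ with $\Ric_{g_{N}}=(n-1)g_{N}$, which is a
point if $n=5$, and let $\varepsilon>0$. Then $S^{2}\times S^{3}\times N$
carries infinitely many pairwise non-isometric metrics $g$ with
$\Ric_{g}=(n-1)g$, each of which is conformal to a smooth non-Einstein metric
$\hat g$ such that
\[
Q^{\hat g}_{2k}=Q^{g}_{2k}=\mathrm{constant},\qquad
\left|\Ric_{\hat g}-(n-1)\hat g\right|_{\hat g}<\varepsilon.
\]
If $N$ is homogeneous, then so are the metrics $g$.
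\end{theorem}

For example, Obata's theorem fails for $Q_{12}$ on $S^{2}\times S^{3}$. The
last inequality shows that no pinching assumption on the Ricci curvature of
$\hat g$ can restore it.

The only order above $n+1$ which is smaller than $n+5$ is $n+3$. Our second
main result treats it in large dimensions.

\begin{theorem}\label{thB}
Let $n\geq65$ be odd and $2k=n+3$. Let $g$ be a product metric on
$S^{3}\times N^{n-3}$, with $N$ closed, such that $\Ric_{g}=(n-1)g$. Then $g$
is conformal to a smooth non-Einstein metric $\hat g$ with
$Q^{\hat g}_{2k}=Q^{g}_{2k}$.
\end{theorem}

A single Einstein conformal class may also contain many such metrics.

\begin{theorem}\label{thC}
Let $r\geq1$, let $n\geq5r+2$ be odd and let $2k\geq n+5$. There is a closed
homogeneous Einstein $n$-manifold of positive scalar curvature whose conformal
class contains $r$ pairwise non-homothetic non-Einstein metrics with constant
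$Q_{2k}$.
\end{theorem}

\begin{remark}
By Theorems \ref{thA} and \ref{thB}, for odd $n\geq65$ the manifold
$S^{2}\times S^{3}\times S^{n-5}$ carries counterexamples of every order
$2k>n+1$. Among the pairs with $n\geq5$ odd and $2k>n+1$, we leave undecided
only $(n,k)=(5,5)$ and the pairs with $2k=n+3$, $5\leq n\leq63$.
\end{remark}

\begin{remark}
We prove nothing about the orders $2k\leq n+1$, which include the range $2k<n$
considered in \cite{cg}. For these orders every factor in \eqref{1.2} is
positive on nonconstant eigenfunctions, by the Lichnerowicz estimate. Our
constructions depend on the sign changes of \eqref{1.2} that occur for larger
$k$.
\end{remark}

Let us describe the proof of Theorem \ref{thA}. We write the eigenvalues of
$-\Delta_{g}$ as $\ell(\ell+n-1)$. For $2k>n$ and $\ell$ not too large,
$P_{2k}$ acts on the corresponding eigenfunctions by $\cos\pi\ell$ times a
monotone factor. On the sphere $\ell$ is an integer, and the linearization of
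\eqref{1.1} degenerates only at $\ell=1$. But it also degenerates at certain
non-integer values of $\ell$, and these can be approached by the Einstein
metrics of Wang and Ziller \cite{wz} on circle bundles over $S^{2}\times S^{2}$.

The idea of bifurcating along a family of products or Riemannian submersions
comes from de Lima, Piccione and Zedda \cite{lpz} for the scalar curvature and
from Bettiol, Piccione and Sire \cite{bps} for $Q_{4}$. Our situation has an
additional difficulty: the parameter corresponds to a closed Einstein manifold
only on a countable dense set. We therefore need solutions for a whole interval
of parameters, and not just a bifurcation point. To get them we prove that the
linearized operator has a one-dimensional kernel for every $n$ and $k$. This
follows from a congruence modulo $4$ between the degenerate eigenvalues and the
$k$-th roots of unity (Lemma \ref{lm3.4}).

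The paper is arranged in the following way. Section 2 collects the facts that
we need about Einstein metrics, bifurcation and $2$-adic numbers. In Section 3
we compute the multiplier of $P_{2k}$ and study the eigenvalues at which the
linearized equation degenerates. Theorems \ref{thA} and \ref{thC} are proved in
Section 4. In Section 5 we prove Theorem \ref{thB} by a variational argument.

\section{Notations and preliminaries}

From now on $n\geq5$ is odd and $2k\geq n+3$. We set
\[
E=n-1,\qquad m=k-\frac n2,\qquad q=\frac{2k+n}{2k-n}=\frac{n+m}{m}.
\]
Thus $m\in\{\frac32,\frac52,\frac72,\dots\}$. On a unit sphere, $\Delta_{0}$ is
the Laplacian, $\langle f\rangle$ is the mean value of $f$, and $x$ is the last
coordinate function. A function is called zonal if it depends only on $x$.

\subsection{The equation on an Einstein manifold}
Define the polynomials
\[
p(\lambda)=\prod_{j=1}^{k}\left(\lambda+\frac{(n-1)^{2}-(2j-1)^{2}}{4}\right),
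\qquad L(\lambda)=\frac{p(\lambda)}{p(0)}.
\]
Here $p(0)\neq0$ because $n-1$ is even. Let $\Ric_{g}=Eg$ and let $u$ be smooth
and positive. By \eqref{1.1} and \eqref{1.2}, the metric $\hat g=u^{-2/m}g$
satisfies $Q_{2k}^{\hat g}=Q_{2k}^{g}$ if and only if
\begin{equation}\label{2.1}
L(-\Delta_{g})u=u^{-q}.
\end{equation}
With $\psi=u^{1/m}$, its Ricci tensor is
\begin{equation}\label{2.2}
\Ric_{\hat g}=Eg+(n-2)\frac{\nabla^{2}\psi}{\psi}
+\left(\frac{\Delta_{g}\psi}{\psi}-(n-1)\frac{|\nabla\psi|^{2}}{\psi^{2}}\right)g.
\end{equation}

\begin{lemma}\label{lm2.1}
Let $M$ be closed and $\psi$ nonconstant. Suppose that at every point there is
a unit vector $X$ with $\nabla^{2}\psi(X,X)=0$. Then $\hat g$ is not Einstein.
\end{lemma}

\begin{proof}
If $\hat g$ is Einstein, then by \eqref{2.2} $\nabla^{2}\psi$ is a multiple of
$g$ at each point. By hypothesis this multiple is zero. Hence $\psi$ is
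harmonic and therefore constant.
\end{proof}

\subsection{The Wang-Ziller metrics on $S^{2}\times S^{3}$}
The metrics in the next lemma are those of \cite{wz}. We recall the
construction because we need to know which values the curvature of the base can
take.

\begin{lemma}\label{lm2.2}
There is a dense subset $\mathcal K$ of $(E,2E)$ with the following property.
For each $K\in\mathcal K$ there are a homogeneous metric $g_{K}$ on
$S^{2}\times S^{3}$ with $\Ric_{g_{K}}=Eg_{K}$ and a submersion
$\sigma:S^{2}\times S^{3}\to S^{2}$ such that, for all $f\in C^{\infty}(S^{2})$,
\begin{itemize}
\item[(a)] $\Delta_{g_{K}}(f\circ\sigma)=K(\Delta_{0}f)\circ\sigma$;
\item[(b)] $|\nabla(f\circ\sigma)|+|\nabla^{2}(f\circ\sigma)|
\leq C\|f\|_{C^{2}(S^{2})}$, where $C$ depends only on $E$;
\item[(c)] at every point there is a unit vector $X$ with
$\nabla^{2}(f\circ\sigma)(X,X)=0$.
\end{itemize}
\end{lemma}

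\begin{proof}
Let $h_{1},h_{2}$ be the unit round metrics on the factors of
$S^{2}\times S^{2}$, with area forms $\Omega_{1},\Omega_{2}$. For coprime
positive integers $a,b$, let $M_{a,b}$ be the principal circle bundle over
$S^{2}\times S^{2}$ which has a connection form $\theta$ with
$d\theta=\frac12(a\Omega_{1}+b\Omega_{2})$. It is diffeomorphic to
$S^{2}\times S^{3}$ (see \cite{wz}). For positive constants $K,K',c$, consider
the homogeneous metric
\[
g=K^{-1}h_{1}+(K')^{-1}h_{2}+c^{2}\theta^{2}.
\]
The bundle projection is a Riemannian submersion with geodesic fibers. The form
$c\,d\theta$ is parallel on the base, and its components in oriented
orthonormal frames of the two factors are $\beta_{1}=caK/2$ and
$\beta_{2}=cbK'/2$. By O'Neill's formulas (see \cite[Chapter 9]{be}),
$\Ric_{g}$ is diagonal, with eigenvalues
\[
K-\frac{\beta_{1}^{2}}{2},\qquad K'-\frac{\beta_{2}^{2}}{2},\qquad
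\frac{\beta_{1}^{2}+\beta_{2}^{2}}{2}
\]
on the two horizontal planes and on the fiber. For $K\in(E,2E)$, all three are
equal to $E$ provided that
\[
K'=3E-K,\qquad\beta_{1}^{2}=2(K-E),\qquad\beta_{2}^{2}=2(2E-K).
\]
These equations can be solved for $c$ exactly when
\[
\frac ab=\varrho(K):=\frac{3E-K}{K}\sqrt{\frac{K-E}{2E-K}}.
\]
The function $\varrho$ is positive, real analytic and nonconstant on $(E,2E)$.
So it takes rational values on every subinterval, and
$\mathcal K=\varrho^{-1}(\mathbb Q)$ is dense.

Let $\sigma$ be the projection onto the first factor of the base. On horizontal
vectors, $\nabla^{2}(f\circ\sigma)$ agrees with the Hessian of $f$ on the base.
Its vertical component vanishes, and its mixed components are bounded by
$\frac12\beta_{1}|\nabla(f\circ\sigma)|$. This gives (a), and also (b) since
$K<2E$ and $\beta_{1}^{2}<2E$. For (c), take the horizontal lift of a unit
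vector tangent to the second factor.
\end{proof}

Properties (a)--(c) are preserved when we take the Riemannian product with
another manifold.

\subsection{Bifurcation from a simple eigenvalue}
We use the theorem of Crandall and Rabinowitz \cite{cr} in the following form.

\begin{theorem}\label{thCR}
Let $\mathcal X,\mathcal Y$ be real Banach spaces, and let $\mathcal F$ be a
smooth map from a neighborhood of $(K_{*},0)$ in $\mathbb R\times\mathcal X$ to
$\mathcal Y$ with $\mathcal F(K,0)=0$. Suppose that
$T=\mathcal F_{v}(K_{*},0)$ has kernel $\mathbb R\phi$ with $\phi\neq0$, that
its range is closed of codimension one, and that
$\mathcal F_{Kv}(K_{*},0)\phi$ is not in this range. Let $\mathcal Z$ be a
closed complement of $\mathbb R\phi$. Then there is a smooth curve
$(K(s),v(s))$ of zeros of $\mathcal F$, defined for small $|s|$, such that
\[
K(0)=K_{*},\qquad v(s)=s\phi+O(s^{2}),\qquad v(s)-s\phi\in\mathcal Z.
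\]
\end{theorem}

\subsection{The $2$-adic numbers}
The following facts can be found in \cite{ko}. Let $\mathbb C_{2}$ be the
completion of an algebraic closure of $\mathbb Q_{2}$, with the absolute value
normalized by $|2|_{2}=\frac12$. We write $a\equiv b\pmod c$ if
$|a-b|_{2}\leq|c|_{2}$. On the disc $|z|_{2}\leq\frac14$ the series $\exp z$
and $\log(1+z)$ converge and satisfy the usual identities, and
$|\exp z-\exp z'|_{2}=|z-z'|_{2}$.

Let $\zeta\neq1$ be a root of unity. Then $|1-\zeta|_{2}=2^{-1/2^{s-1}}$ if
$\zeta$ has order $2^{s}$, and $|1-\zeta|_{2}=1$ if its order is not a power of
$2$. Consequently, for roots of unity $\omega$ and $\omega'$,
\begin{equation}\label{2.3}
\omega'\equiv\omega\pmod 2\quad\Longrightarrow\quad\omega'=\pm\omega.
\end{equation}

\section{Precise expression for the multiplier of $P_{2k}$ and the roots of $L+q$}

The linearization of \eqref{2.1} at $u=1$ is $L(-\Delta_{g})+q$. In this
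section we find roots of the polynomial $L+q$ in the range allowed by Lemma
\ref{lm2.2}, and we prove that they are simple and free of resonances. Put
\[
\Lambda(\ell)=\ell(\ell+E),\qquad F(\ell)=L(\Lambda(\ell)),\qquad\ell\geq0.
\]

\begin{lemma}\label{lm3.1}
For $0\leq\ell<m+1$ we have
\begin{equation}\label{3.1}
F(\ell)=A(\ell)\cos\pi\ell,\qquad
A(\ell)=\frac{\Gamma(n+m+\ell)\Gamma(m+1-\ell)}{\Gamma(n+m)\Gamma(m+1)}.
\end{equation}
The function $A$ is strictly increasing, and
\begin{equation}\label{3.2}
A(1)=q,\qquad A(2)=\frac{n+m+1}{m-1}\,q.
\end{equation}
In particular, $L(n)=-q$. On $(m,\infty)$, the function $(-1)^{m+\frac12}F$ is
positive and increasing.
\end{lemma}

\begin{proof}
Since $\Lambda(\ell)+\frac{(n-1)^{2}}{4}=(\ell+\frac{n-1}{2})^{2}$, we have
\begin{equation}\label{3.3}
p(\Lambda(\ell))=\prod_{j=1}^{k}\left(\ell+\frac n2-j\right)
\left(\ell+\frac n2+j-1\right)=\prod_{i=0}^{2k-1}(\ell-m+i).
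\end{equation}
For $\ell>m$ all the factors are positive, while for $\ell=0$ exactly
$m+\frac12$ of them are negative. This proves the last assertion. By the
reflection formula, the product \eqref{3.3} equals
\[
\frac{\Gamma(n+m+\ell)}{\Gamma(\ell-m)}
=\frac1\pi\,\Gamma(n+m+\ell)\Gamma(m+1-\ell)\sin\pi(\ell-m).
\]
As $\cos\pi m=0$, we have $\sin\pi(\ell-m)=-\sin\pi m\cos\pi\ell$. Dividing by
the value at $\ell=0$ gives \eqref{3.1}, and \eqref{3.2} follows. Finally,
\[
(\log A)'(\ell)=\frac{\Gamma'}{\Gamma}(n+m+\ell)-\frac{\Gamma'}{\Gamma}(m+1-\ell)>0,
\]
because $\Gamma'/\Gamma$ is strictly increasing on $(0,\infty)$.
\end{proof}

\begin{lemma}\label{lm3.2}
Let $m\geq\frac52$ and $(n,m)\neq(5,\frac52)$. Then $L+q$ has a root
$\lambda_{*}$ for which one of the following holds:
\begin{itemize}
\item[(I)] $6E<\lambda_{*}<12E$;
\item[(II)] $\Lambda(\frac52)<\lambda_{*}<4E$, and moreover $n\geq7$,
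$n\geq2m$ and $m\leq\frac{11}{2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\Lambda(\ell)/E=\ell+\ell^{2}/E$. Let $h$ be an odd integer with
$3\leq h\leq m+\frac12$. By Lemma \ref{lm3.1}, $F(h-\frac12)=0$ and
$F(h)=-A(h)<-q$. So $F+q$ vanishes somewhere in $(h-\frac12,h)$.

If $n\leq13$ and $m\geq\frac92$, we take $h=5$. Since $4\leq E\leq12$,
\[
\frac{\Lambda(9/2)}{E}\geq\frac92+\frac{81}{48}>6,\qquad
\frac{\Lambda(5)}{E}\leq5+\frac{25}{4}<12,
\]
and (I) holds. If $n\geq15$ and $m\geq\frac{13}{2}$, we take $h=7$. Then
$\Lambda(\frac{13}{2})/E>6$ and $\Lambda(7)/E\leq7+\frac{49}{14}<12$, and (I)
holds again.

In the remaining cases, either $n\leq13$ and $m\leq\frac72$, or $n\geq15$ and
$m\leq\frac{11}{2}$. Then $m<n+3$, so $A(2)>2q$ by \eqref{3.2}. Hence
\[
F\left(\tfrac83\right)=-\tfrac12A\left(\tfrac83\right)<-q,\qquad
F\left(\tfrac{10}{3}\right)=-\tfrac12A\left(\tfrac{10}{3}\right)<-q.
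\]
If $n=5$, then $m=\frac72$ and $F(\frac72)=0$, so $F+q$ vanishes in
$(\frac{10}{3},\frac72)$. Here $\Lambda(\frac{10}{3})/E=\frac{55}{9}>6$ and
$\Lambda(\frac72)/E=\frac{105}{16}<12$, which gives (I). If $n\geq7$, then
$n\geq2m$, and $F+q$ vanishes in $(\frac52,\frac83)$. Since
$\Lambda(\frac83)/E\leq\frac83+\frac{64}{54}<4$, we obtain (II).
\end{proof}

In case (II) we shall need one more inequality.

\begin{lemma}\label{lm3.3}
If \textup{(II)} holds, then
\begin{equation}\label{3.4}
(n-k)\left(L(3\lambda_{*})+q\right)+2kq\neq0.
\end{equation}
\end{lemma}

\begin{proof}
The integer $n-k=\frac n2-m$ is nonnegative, and there is nothing to prove if
it is zero. Suppose that $n-k\geq1$ and that \eqref{3.4} fails. Then
\begin{equation}\label{3.5}
-\frac{L(3\lambda_{*})}{q}=\frac{n+k}{n-k}=3+\frac{4m}{n-k}\in(0,25].
\end{equation}
Since $E\geq6$,
\[
3\lambda_{*}>\frac{15}{2}E+\frac{75}{4}>\frac{11}{2}E+\frac{121}{4}
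=\Lambda\left(\frac{11}{2}\right).
\]
Thus $L(3\lambda_{*})=F(\ell)$ for some $\ell>\frac{11}{2}\geq m$. If
$m\in\{\frac72,\frac{11}{2}\}$, then $F(\ell)>0$ by Lemma \ref{lm3.1}. If
$m\in\{\frac52,\frac92\}$, then Lemma \ref{lm3.1} and \eqref{3.3} give
\[
-\frac{F(\ell)}{q}>-\frac{F(5)}{q}=\prod_{i=1}^{4}\frac{n+m+i}{|m-i|}
>\frac{10^{4}}{7}.
\]
Both conclusions contradict \eqref{3.5}.
\end{proof}

The nonzero eigenvalues of a round $2$-sphere are rational multiples of one
another. The next lemma shows that at most one of those different from $n$ can
be a root of $L+q$. Observe that $0$ is not a root.

\begin{lemma}\label{lm3.4}
All roots of $L+q$ are simple. If $\lambda$ and $\lambda'$ are distinct roots,
both different from $n$, then $\lambda'/\lambda\notin\mathbb Q$.
\end{lemma}

\begin{proof}
Since $L(n)=-q$, we are concerned with the roots of $p(\lambda)-p(n)$. This
polynomial has rational coefficients, so we may regard its roots as elements of
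$\mathbb C_{2}$. Put
\[
y=4\lambda+n(n-2),\qquad y_{0}=n(n+2),\qquad
R(y)=\prod_{j=1}^{k}\big(y-4j(j-1)\big).
\]
Then $4^{k}p(\lambda)=R(y)$, and the equation becomes $R(y)=R(y_{0})$. As $n$
is odd,
\begin{equation}\label{3.6}
n(n-2)\equiv y_{0}\equiv-1\pmod4.
\end{equation}
In particular $|R(y_{0})|_{2}=1$. If $|y|_{2}<1$ or $|y|_{2}>1$, then the same
inequality holds for every factor of $R(y)$. So every root satisfies
$|y|_{2}=1$.

\emph{Step 1. A $k$-th root of $R$.} For a polynomial $f$ with integer
coefficients, let $\Sigma_{k}=\sum_{j=1}^{k}f(j)$. We claim that
$2\Sigma_{k}\in k\mathbb Z_{2}$. This is trivial for odd $k$. If it holds for
$k$, then the congruence $\Sigma_{2k}\equiv2\Sigma_{k}\pmod k$ gives
$\Sigma_{2k}\in k\mathbb Z_{2}$, so it holds for $2k$. This proves the claim.

Now set
\[
S_{i}=\sum_{j=1}^{k}\big(j(j-1)\big)^{i},\qquad
c_{i}=\frac{4^{i-1}S_{i}}{ik},\qquad i\geq1.
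\]
We have $c_{1}=(k^{2}-1)/3\in\mathbb Z_{2}$. For $i\geq2$ the claim gives
$|c_{i}|_{2}\leq|2^{2i-3}/i|_{2}\leq1$, and $|c_{i}|_{2}\to0$. Therefore the
series
\[
H(y)=-\sum_{i=1}^{\infty}c_{i}y^{-i}
\]
converges on the set $\{|y|_{2}=1\}$, where it satisfies
\[
|H(y)|_{2}\leq1,\qquad|H'(y)|_{2}\leq1,\qquad|H(y)-H(y')|_{2}\leq|y-y'|_{2}.
\]
On this set we have $\sum_{j=1}^{k}\log(1-4j(j-1)/y)=4kH(y)$, and hence
\[
R(y)=\Phi(y)^{k},\qquad\Phi(y)=y\exp\big(4H(y)\big).
\]
The bounds on $H$ imply
\begin{equation}\label{3.7}
\Phi(y)\equiv y\pmod4,\qquad|\Phi(y)-\Phi(y')|_{2}=|y-y'|_{2}.
\end{equation}
They also give $R'(y)/R(y)=k\,(y^{-1}+4H'(y))\neq0$, so all roots are simple.

\emph{Step 2. A congruence for the roots.} To a root $\lambda$ we attach the
$k$-th root of unity $\omega=\Phi(y)/\Phi(y_{0})$. By \eqref{3.7}, distinct
roots give distinct values of $\omega$, and $\lambda=n$ gives $\omega=1$. By
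\eqref{3.6} and \eqref{3.7} we have $y\equiv-\omega\pmod4$, that is,
\begin{equation}\label{3.8}
4\lambda\equiv1-\omega\pmod4.
\end{equation}

\emph{Step 3. Rational ratios.} Suppose that $\lambda\neq\lambda'$ are roots
different from $n$, and that $\lambda'=r\lambda$ with $r\in\mathbb Q$. After
exchanging them if necessary, we may assume that $r\in\mathbb Z_{2}$. The
attached roots of unity $\omega,\omega'$ are distinct and different from $1$,
and \eqref{3.8} gives
\begin{equation}\label{3.9}
1-\omega'\equiv r(1-\omega)\pmod4.
\end{equation}

Assume first that $|r|_{2}=1$, so that $r\equiv\pm1\pmod4$. Then
$\omega'\equiv\omega\pmod2$, and \eqref{2.3} yields $\omega'=-\omega$. Now
\eqref{3.9} reads $1+\omega\equiv\pm(1-\omega)\pmod4$. This means
$2\omega\equiv0$ or $2\equiv0\pmod4$, which is false.

Assume next that $|r|_{2}<1$, so that $r\equiv0\pmod2$. Then
$\omega'\equiv1\pmod2$, and \eqref{2.3} yields $\omega'=-1$. By \eqref{3.8} and
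\eqref{2.3}, $\lambda'$ is the only root with $4\lambda'\equiv2\pmod4$. Every
conjugate of $\lambda'$ over $\mathbb Q_{2}$ is a root with the same property.
Hence $\lambda'\in\mathbb Q_{2}$, and so $\lambda=\lambda'/r\in\mathbb Q_{2}$.
By \eqref{3.8}, $\omega$ is congruent modulo $4$ to $1-4\lambda$, which must
then be a unit of $\mathbb Z_{2}$. Thus $\omega\equiv1\pmod2$ and
$\omega=\pm1$. This contradicts $\omega\neq1$ and $\omega\neq\omega'$.
\end{proof}

\section{Nonconstant solutions on $S^{2}$ and Proofs of Theorems \ref{thA} and \ref{thC}}

In this section we assume that $2k\geq n+5$ and $(n,k)\neq(5,5)$, which is the
hypothesis of Lemma \ref{lm3.2}. We shall solve
\begin{equation}\label{4.1}
L(-K\Delta_{0})u=u^{-q}\quad\text{on }S^{2}
\end{equation}
for all $K$ in a subinterval of $(E,2E)$.

Let $Y_{i}$ be the Legendre polynomial of degree $i$ in $x$. Thus
$-\Delta_{0}Y_{i}=i(i+1)Y_{i}$, $Y_{1}=x$ and $Y_{2}=\frac12(3x^{2}-1)$. Let
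$\lambda_{*}$ be given by Lemma \ref{lm3.2}. We put $j=2$ in case (I) and $j=1$
in case (II). In both cases
\[
K_{*}:=\frac{\lambda_{*}}{j(j+1)}\in(E,2E).
\]
Let $\mathcal X$ and $\mathcal Y$ be the spaces of zonal functions in
$H^{2k+2}(S^{2})$ and $H^{2}(S^{2})$, respectively.

\begin{lemma}\label{lm4.1}
There is a smooth curve $(K(s),v(s))$ in $\mathbb R\times\mathcal X$, defined
for small $|s|$, such that $u=1+v(s)$ solves \eqref{4.1} with $K=K(s)$, and
\[
K(0)=K_{*},\qquad v(s)=sY_{j}+O(s^{2}),\qquad
\big\langle(v(s)-sY_{j})Y_{j}\big\rangle=0.
\]
\end{lemma}

\begin{proof}
Since $\mathcal Y$ is a Banach algebra, the map
\[
\mathcal F(K,v)=L(-K\Delta_{0})(1+v)-(1+v)^{-q}
\]
is smooth from a neighborhood of $(K_{*},0)$ in $\mathbb R\times\mathcal X$ to
$\mathcal Y$. We have $\mathcal F(K,0)=0$, and
$T=\mathcal F_{v}(K_{*},0)$ is given by
\[
TY_{i}=\big(L(K_{*}i(i+1))+q\big)Y_{i}.
\]
The coefficient vanishes for $i=j$, and it equals $1+q$ for $i=0$. For
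$i\geq1$, the number $K_{*}i(i+1)$ is a rational multiple of $\lambda_{*}$ and
is larger than $2E>n$. By Lemma \ref{lm3.4}, it is a root of $L+q$ only if
$i=j$. Hence $\ker T=\mathbb RY_{j}$. The absolute value of the coefficient is
comparable to $i^{2k}$ for large $i$, so the range of $T$ is
$\{f\in\mathcal Y:\langle fY_{j}\rangle=0\}$. Finally,
\[
\mathcal F_{Kv}(K_{*},0)Y_{j}=j(j+1)L'(\lambda_{*})Y_{j}
\]
is not in the range, because $\lambda_{*}$ is a simple root. We conclude by
Theorem \ref{thCR}.
\end{proof}

\begin{lemma}\label{lm4.2}
The function $K(s)$ is not constant on any neighborhood of $s=0$.
\end{lemma}

\begin{proof}
Suppose that $K(s)=K_{*}$ for all small $s$. Then $v=v(s)$ satisfies
\[
Tv=\frac{q(q+1)}{2}v^{2}-\frac{q(q+1)(q+2)}{6}v^{3}+O(s^{4}).
\]
Write $v=sY_{j}+s^{2}w+s^{3}z+O(s^{4})$, where $\langle wY_{j}\rangle=0$.
Comparing powers of $s$, we find
\begin{align}
Tw&=\frac{q(q+1)}{2}Y_{j}^{2},\label{4.2}\\
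Tz&=q(q+1)\left(Y_{j}w-\frac{q+2}{6}Y_{j}^{3}\right).\label{4.3}
\end{align}
Both right hand sides must be orthogonal to $Y_{j}$.

\emph{Case I: $j=2$.} Since $\langle Y_{2}^{3}\rangle=\frac{2}{35}\neq0$,
equation \eqref{4.2} is already impossible.

\emph{Case II: $j=1$.} We have $x^{2}=\frac13+\frac23Y_{2}$ and
$TY_{2}=DY_{2}$, where $D=L(3\lambda_{*})+q\neq0$. Thus \eqref{4.2} gives
\[
w=\frac q6+\frac{q(q+1)}{3D}Y_{2}.
\]
We multiply \eqref{4.3} by $x$ and use $\langle x^{2}\rangle=\frac13$,
$\langle x^{2}Y_{2}\rangle=\frac{2}{15}$ and $\langle x^{4}\rangle=\frac15$.
The result is
\[
\frac{q}{18}+\frac{2q(q+1)}{45D}=\frac{q+2}{30},
\]
or equivalently $(q-3)D+2q(q+1)=0$. Since
\[
q-3=\frac{4(n-k)}{2k-n},\qquad q+1=\frac{4k}{2k-n},
\]
this says that $(n-k)D+2kq=0$, in contradiction with Lemma \ref{lm3.3}.
\end{proof}

\textbf{Proof of Theorem \ref{thA}.} Let $0<\eta<\frac12$. Choose $s_{0}>0$
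such that $K(s)\in(E,2E)$ and $\|v(s)\|_{C^{2}}<\eta$ for $|s|<s_{0}$. By Lemma
\ref{lm4.2}, the set $\{K(s):|s|<s_{0}\}$ is an interval of positive length. It
therefore contains infinitely many points $K$ of
$\mathcal K\setminus\{K_{*}\}$. Each of them is of the form $K(s)$ with
$s\neq0$, and then $u=1+v(s)$ is a positive nonconstant solution of
\eqref{4.1}. It is smooth by elliptic regularity.

Let $g=g_{K}+g_{N}$ on $S^{2}\times S^{3}\times N$. Then $\Ric_{g}=Eg$, and $g$
is homogeneous if $N$ is. By Lemma \ref{lm2.2}(a), $u\circ\sigma$ solves
\eqref{2.1}. Hence
\[
\hat g=(u\circ\sigma)^{-2/m}g
\]
satisfies $Q^{\hat g}_{2k}=Q^{g}_{2k}$. By Lemma \ref{lm2.2}(c) and Lemma
\ref{lm2.1}, $\hat g$ is not Einstein. By \eqref{2.2} and Lemma \ref{lm2.2}(b),
applied to $f=u^{1/m}-1$, we have
$|\Ric_{\hat g}-E\hat g|_{\hat g}\leq C\eta$ with $C=C(n,k)$. This is less than
$\varepsilon$ if $\eta$ is small.

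Finally, $2K\in(2E,4E)$ is an eigenvalue of $-\Delta_{g}$, and a closed
Riemannian manifold has only finitely many eigenvalues in this interval. So our
metrics $g$ fall into infinitely many isometry classes. \qed

\medskip

\textbf{Proof of Theorem \ref{thC}.} Applying the preceding argument with
smaller and smaller $\eta$, we find $K_{1},\dots,K_{r}\in\mathcal K$ and
corresponding nonconstant solutions $u_{1},\dots,u_{r}$ of \eqref{4.1} such
that the numbers $\|u_{i}-1\|_{\infty}$ are distinct. On
$(S^{2}\times S^{3})^{r}\times S^{n-5r}$, let $g$ be the product of
$g_{K_{1}},\dots,g_{K_{r}}$ and the round metric with Ricci curvature $E$. We
regard $u_{i}$ as a function on the $i$-th factor. As before, the metrics
$\hat g_{i}=u_{i}^{-2/m}g$ are not Einstein and have the same constant
$Q_{2k}$ as $g$.

This constant is not zero, so a homothety $\varphi$ between $\hat g_{i}$ and
$\hat g_{i'}$ is an isometry. Then $\varphi^{*}g$ is an Einstein metric
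conformal to $g$ with the same volume, and $\varphi^{*}g=g$ by Theorem
\ref{thObata}. It follows that $u_{i'}\circ\varphi=u_{i}$, which forces $i=i'$.
\qed

\section{A variational construction for the order $n+3$: Proof of Theorem \ref{thB}}

In this section $n\geq65$ and $2k=n+3$, so that $m=\frac32$ and
$q=1+\frac{2n}{3}$. The factor $S^{3}$ in Theorem \ref{thB} has sectional
curvature $E/2$. For functions on this factor, \eqref{2.1} becomes
\begin{equation}\label{5.1}
\mathcal Lu=u^{-q}\quad\text{on }S^{3},\qquad
\mathcal L=L\left(-\tfrac E2\Delta_{0}\right).
\end{equation}
On spherical harmonics of degree $i$, the operator $\mathcal L$ acts by
$L_{i}=L(\frac E2i(i+2))$. We write $t=-L_{1}$.

\begin{lemma}\label{lm5.1}
We have $L_{i}>0$ for $i\neq1$, and $4<t<q$.
\end{lemma}

\begin{proof}
Clearly $L_{0}=1$. For $i\geq2$ we have
$\frac E2i(i+2)\geq4E>\Lambda(\frac32)$, so $L_{i}>0$ by Lemma \ref{lm3.1}.
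Next, $\frac32E=\Lambda(\frac32-\delta)$, where $\delta\in(0,\frac12)$ is
determined by $\delta(n+2-\delta)=\frac94$. Thus
\[
\frac{9}{4n+8}<\delta<\frac{9}{4n+6}<\frac16,
\]
and by \eqref{3.1},
\[
t=A\left(\tfrac32-\delta\right)\sin\pi\delta.
\]
Since $A$ is increasing and $\sin\pi\delta\geq3\delta$ on $[0,\frac16]$, we get
\[
t>3q\delta>\frac{9(2n+3)}{4n+8}>4.
\]
For the upper bound, the inequality
$\Gamma(y+\frac12)\leq\sqrt y\,\Gamma(y)$ gives
\[
A\left(\tfrac32\right)=q\,\frac{\Gamma(n+3)}{\Gamma(n+\frac52)\Gamma(\frac32)}
\leq\frac{2q}{\sqrt\pi}\sqrt{n+\tfrac52}.
\]
Therefore
\[
\frac tq<\frac{\pi\delta}{q}A\left(\tfrac32\right)
<\frac{18\sqrt{\pi(n+\frac52)}}{4n+6}.
\]
The right hand side decreases in $n$, and for $n=65$ it is less than
$\frac{263}{266}$.
\end{proof}

Let $\mathcal H$ be the space of zonal functions in $H^{k}(S^{3})$. It is
compactly embedded in $C^{1}(S^{3})$. Let
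$\mathcal H_{+}=\{w\in\mathcal H:\langle wx\rangle=0\}$. Since $L_{i}>0$ for
$i\neq1$ and $L_{i}$ is comparable to $i^{2k}$ for large $i$, the expression
$\|w\|_{+}^{2}=\langle w\mathcal Lw\rangle$ defines an equivalent norm on
$\mathcal H_{+}$. On the open convex set of positive functions in $\mathcal H$
we consider the smooth functional
\[
J(u)=\frac12\langle u\mathcal Lu\rangle+\frac{1}{q-1}\langle u^{1-q}\rangle.
\]
As $\langle x^{2}\rangle=\frac14$ on $S^{3}$, we have, for $b\in\mathbb R$ and
$w\in\mathcal H_{+}$ with $bx+w>0$,
\begin{equation}\label{5.2}
J(bx+w)=-\frac{tb^{2}}{8}+\frac12\|w\|_{+}^{2}
+\frac{1}{q-1}\big\langle(bx+w)^{1-q}\big\rangle.
\end{equation}
We eliminate $w$ by the classical saddle point reduction (see e.g. \cite{am}).

\begin{lemma}\label{lm5.2}
For every $b\in\mathbb R$, the function $w\mapsto J(bx+w)$ has a unique
critical point $w(b)$ in $\{w\in\mathcal H_{+}:bx+w>0\}$. It is the minimizer,
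and it depends smoothly on $b$.
\end{lemma}

\begin{proof}
By \eqref{5.2}, a minimizing sequence is bounded in $\mathcal H_{+}$. A
subsequence converges weakly, and in $C^{1}$, to some $w$ with $u=bx+w\geq0$.
By Fatou's lemma, $u^{1-q}$ is integrable. If $u$ vanished at a point
$\xi_{0}$, then we would have
$u^{1-q}\geq c\,\mathrm{dist}(\cdot,\xi_{0})^{1-q}$ with $c>0$. This function
is not integrable on $S^{3}$, because $q-1\geq3$. Hence $u>0$, and $w$ is a
minimizer by weak lower semicontinuity.

The second derivative of \eqref{5.2} in a direction $h\in\mathcal H_{+}$ is
\[
\|h\|_{+}^{2}+q\big\langle(bx+w)^{-q-1}h^{2}\big\rangle\geq\|h\|_{+}^{2}.
\]
So the function is strictly convex and its critical point is unique. The same
inequality and the implicit function theorem show that $w(b)$ is smooth.
\end{proof}

\textbf{Proof of Theorem \ref{thB}.} Put $u_{b}=bx+w(b)$ and
$\Psi(b)=J(u_{b})$. By Lemma \ref{lm5.2}, $\Psi$ is smooth and
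$\Psi'(b)=J'(u_{b})x$. The constant $1$ is a critical point of $J$, so $w(0)=1$
and $\Psi'(0)=0$. The second variation of $J$ at $1$ is
$\langle h(\mathcal L+q)h\rangle$, for which $x$ is orthogonal to
$\mathcal H_{+}$. Hence $w'(0)=0$, and by Lemma \ref{lm5.1},
\[
\Psi''(0)=\frac{q-t}{4}>0.
\]
On the other hand, for $b>0$ we may compare $u_{b}$ with the function
$1+b+bx\geq1$. Since $t>4$,
\[
\Psi(b)\leq-\frac{tb^{2}}{8}+\frac{(1+b)^{2}}{2}+\frac{1}{q-1}
\longrightarrow-\infty\qquad\text{as }b\to\infty.
\]
Therefore $\Psi$ attains its maximum over $[0,\infty)$ at some $b_{*}>0$.

Let $u=u_{b_{*}}$. It is positive and nonconstant, and $J'(u)$ vanishes both on
$x$ and on $\mathcal H_{+}$. Thus the zonal distribution $\mathcal Lu-u^{-q}$
annihilates all smooth zonal functions, so it is zero. By elliptic regularity,
$u$ is a smooth solution of \eqref{5.1}. Regarded as a function on
$S^{3}\times N$, it solves \eqref{2.1}, and $\hat g=u^{-2/m}g$ satisfies
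$Q^{\hat g}_{2k}=Q^{g}_{2k}$. The Hessian of $u^{1/m}$ vanishes on vectors
tangent to $N$, so $\hat g$ is not Einstein by Lemma \ref{lm2.1}. \qed

\begin{thebibliography}{99}

\bibitem{am} H. Amann, Saddle points and multiple solutions of differential
equations, Math. Z. 169 (1979), 127--166.

\bibitem{be} A. L. Besse, Einstein Manifolds, Springer, Berlin, 1987.

\bibitem{bps} R. G. Bettiol, P. Piccione, Y. Sire, Nonuniqueness of conformal
metrics with constant $Q$-curvature, Int. Math. Res. Not. (2021), no. 9,
6967--6992.

\bibitem{br} T. P. Branson, Sharp inequalities, the functional determinant, and
the complementary series, Trans. Amer. Math. Soc. 347 (1995), 3671--3742.

\bibitem{ca} J. S. Case, The Obata--V\'etois argument and its applications,
arXiv:2309.12431.

\bibitem{cg} J. S. Case, A. R. Gover, The GJMS operators in geometry, analysis,
and physics, arXiv:2509.16047.

\bibitem{cr} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple
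eigenvalues, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{fg} C. Fefferman, C. R. Graham, The Ambient Metric, Ann. of Math.
Stud. 178, Princeton University Press, Princeton, 2012.

\bibitem{fkt} R. L. Frank, T. K\"onig, H. Tang, Reverse conformally invariant
Sobolev inequalities on the sphere, arXiv:2105.05141.

\bibitem{go} A. R. Gover, Laplacian operators and $Q$-curvature on conformally
Einstein manifolds, Math. Ann. 336 (2006), 311--334.

\bibitem{gh} A. R. Gover, K. Hirachi, Conformally invariant powers of the
Laplacian---a complete nonexistence theorem, J. Amer. Math. Soc. 17 (2004),
389--405.

\bibitem{gjms} C. R. Graham, R. Jenne, L. J. Mason, G. A. J. Sparling,
Conformally invariant powers of the Laplacian. I. Existence, J. London Math.
Soc. (2) 46 (1992), 557--565.

\bibitem{gm} M. Gursky, A. Malchiodi, Non-uniqueness results for critical
metrics of regularized determinants in four dimensions, Comm. Math. Phys. 315
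(2012), 1--37.

\bibitem{ha} F. Hang, On the higher order conformal covariant operators on the
sphere, Commun. Contemp. Math. 9 (2007), 279--299.

\bibitem{hn} A. Hyder, Q. A. Ng\^o, On the Hang-Yang conjecture for GJMS
equations on $\mathbb S^{n}$, arXiv:2307.05401.

\bibitem{ko} N. Koblitz, $p$-adic Numbers, $p$-adic Analysis, and
Zeta-Functions, 2nd ed., Springer, New York, 1984.

\bibitem{li} Y. Y. Li, Remark on some conformally invariant integral equations:
the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{lpz} L. L. de Lima, P. Piccione, M. Zedda, On bifurcation of solutions
of the Yamabe problem in product manifolds, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 29 (2012), 261--277.

\bibitem{lin} C.-S. Lin, A classification of solutions of a conformally
invariant fourth order equation in $\mathbb R^{n}$, Comment. Math. Helv. 73
(1998), 206--231.

\bibitem{lw} D. Lin, W. Wu, Rigidity of conformal metrics with constant
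sixth-order $Q$-curvature, arXiv:2610.06573.

\bibitem{ob} M. Obata, The conjectures on conformal transformations of
Riemannian manifolds, J. Differential Geom. 6 (1971/72), 247--258.

\bibitem{ve} J. V\'etois, Uniqueness of conformal metrics with constant
$Q$-curvature on closed Einstein manifolds, Potential Anal. 61 (2024),
485--500.

\bibitem{wz} M. Y. Wang, W. Ziller, Einstein metrics on principal torus
bundles, J. Differential Geom. 31 (1990), 215--248.

\bibitem{wx} J. Wei, X. Xu, Classification of solutions of higher order
conformally invariant equations, Math. Ann. 313 (1999), 207--228.

\bibitem{wu} W. Wu, A sharp threshold for mixed $Q$-curvature rigidity,
arXiv:2609.10527.

\end{thebibliography}

\end{document}
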